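\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\llbracket #1\rrbracket}
\newcommand{\Plo}{P_{\rm lo}}
\newcommand{\Phh}{P_{\rm hi}}
\newcommand{\Pres}{P_{\rm res}}
\newcommand{\se}{\mathsf e}
\newcommand{\sr}{\mathsf r}
\newcommand{\sn}{\mathsf n}
\newcommand{\sE}{\mathsf E}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Gevrey-3 regularity in one direction]{Stability of Couette flow for the 2D Boussinesq system without thermal diffusivity: Gevrey-3 regularity in one direction suffices}
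\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Couette flow is asymptotically stable for the 2D Navier--Stokes Boussinesq system without thermal diffusivity under perturbations that are Gevrey-3 in one direction transversal to the flow and merely square integrable in the direction of the flow. The Gevrey radius and the Richardson number are arbitrary, and no mean or moment condition is imposed.
\end{abstract}
\maketitle

\section{Introduction}

A shear flow sends the density fluctuations of a stratified fluid to fine scales, where buoyancy has little effect on the velocity. Whether this mixing prevails over the nonlinearity depends on the regularity of the perturbation. We ask how much regularity suffices, and in which direction.

We consider, on $\T\times\R$ with $\T=\R/2\pi\mathbb Z$ and $\nu>0$, the system
\begin{equation}\label{NSB}
\pa_tV+V\cdot\nabla V+\nabla P=\nu\Delta V-\bar\rho e_2,\qquad
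\pa_t\bar\rho+V\cdot\nabla\bar\rho=0,\qquad \nabla\cdot V=0,
\end{equation}
near the steady state $V_s=(y,0)$, $\rho_s=1-Ry$. Here $R\in\R$ is the Richardson number. Write $V=V_s+u$, $\bar\rho=\rho_s+\varrho$ and $\omega=\pa_xu^y-\pa_yu^x$. Let $P_0$ be the average in $x$, and put $F_{\neq}=F-P_0F$, $u_0=P_0u^x$ and $\omega_0=P_0\omega=-\pa_yu_0$. Then
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_t\omega+y\pa_x\omega+u\cdot\nabla\omega=\nu\Delta\omega-\pa_x\varrho,\\
&\pa_t\varrho+y\pa_x\varrho+u\cdot\nabla\varrho=Ru^y,\\
&u=(u_0,0)+\nabla^\perp\Delta^{-1}\omega_{\neq},\qquad \pa_tu_0-\nu\pa_y^2u_0=P_0(u^y\omega).
\end{aligned}\right.
\end{equation}

Let us recall what is known. For $\nu=0$, the linearized problem was analyzed by Yang and Lin \cite{YL}, and the nonlinear problem on long time intervals in \cite{BBCD}. When the density also diffuses, stability holds in Sobolev spaces; see \cite{DWZ,Kn}.

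For \eqref{sys} itself, asymptotic stability was proved by Masmoudi, Said-Houari and Zhao \cite{MSZ}, for $\nu=1$ and $R\ge0$. Their data are small in the $L^2$ norm with Fourier weight $e^{\la_0(|k|+|\eta|)^s}$, where $s>1/3$. The data must also have zero means, small first moments, and a mean stream function that is small in $L^1$. They show that $\omega_{\neq}$, $u^x_{\neq}$ and $u^y$ decay like $t^{-2}$, $t^{-3}$ and $t^{-4}$. They also show that, for data of size $\eps$, the density profile converges at the rate $\eps^2t^{-1}\log t+\eps t^{-3}$.

Zillinger \cite{Zi} showed that a simplified linearization of \eqref{sys} around traveling waves amplifies the frequency $\eta$ by $\exp(C|\eta|^{1/3})$. Thus $s=1/3$ is the critical index for that model. For the Stokes-transport equation in a channel, Sinambela, Zhao and Zi \cite{SZZ} reached $s=1/3$ for a sufficiently large radius, with Gevrey regularity in both variables. For Landau damping the corresponding endpoint was reached in \cite{IPWW}.

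We show that \eqref{sys} is stable at the critical index, for every radius, and that regularity is needed in one direction only. For a slope $c\in\R$, put
\[
\|F\|_{\la;c}^2=\sum_k\int_\R|\hat F(k,\eta)|^2e^{2\la|\eta+ck|^{1/3}}d\eta .
\]
This norm measures Gevrey-3 regularity along the lines $x=a+cy$, and none across them. The main case is $c=0$.

By a solution we mean a distributional solution such that, on bounded time intervals,
\[
\omega,\ \varrho,\ u-u_{in}\in L^\infty L^2,\qquad \nabla\omega\in L^2L^2,\qquad \nabla u\in L^1L^\infty .
\]
The initial value of $u_0$ is any primitive of $-P_0\omega_{in}$. We set
\[
\Phi(t,y)=\int_0^tu_0(s,y)\,ds,\qquad F^\flat(t,x,y)=F(t,x+ty+\Phi(t,y),y).
\]
The one-dimensional Gevrey spaces $\G^{\la}$ are defined in Section \ref{s:not}.

\begin{theorem}\label{T1}
Let $\nu>0$, $R,c\in\R$ and $\la_0>\la'>0$. There is $\eps_0>0$ such that, if
\[
\eps:=\|\omega_{in}\|_{\la_0;c}+\|\varrho_{in}\|_{\la_0;c}\le\eps_0,
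\]
then \eqref{sys} has a unique global solution. It has the following properties.
\begin{enumerate}
\item For all $t\ge0$,
\[
\|\omega_0\|_{L^2}+\jb t^2\|\omega_{\neq}\|_{L^2}+\jb t^3\|u^x_{\neq}\|_{L^2\cap L^\infty}+\jb t^4\|u^y\|_{L^2\cap L^\infty}\lesssim\eps .
\]
\item The flow maps each line $x=a+cy$ onto a graph
\[
x=X(t,a,y)=a+(t+c)y+\Phi(t,y)+\xi(t,a,y).
\]
The functions $\xi$ and $\varrho(t,X(t,a,y),y)$ are $O(\eps)$ in $H^2(\T_a;\G^{\la'})$ and $L^2(\T_a;\G^{\la'})$ respectively. They converge in these spaces at the rate $\eps\jb t^{-3}$.
\item The profile $\varrho^\flat(t)$ converges in $L^2$ to some $\varrho_\infty$, and $\|\varrho^\flat(t)-\varrho_\infty\|_{H^{-1}}\lesssim\eps\jb t^{-3}$. For each $k\ne0$, the $k$-th Fourier coefficients in $x$ of $t^2\omega^\flat$, $t^3(u^x)^\flat$ and $t^4(u^y)^\flat$ converge in $L^2(\R)$ to
\[
\frac{\varrho_{\infty,k}}{i\nu k},\qquad -\frac{\varrho_{\infty,k}}{\nu k^2},\qquad -\frac{\varrho_{\infty,k}}{\nu k^2}.
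\]
\end{enumerate}
\end{theorem}

For instance, $\varrho_{in}=\eps\mathbf 1_E(x)e^{-y^2}$ is allowed for every measurable set $E\subset\T$, and so is an unstable stratification $R<0$. By (3), the decay rates in (1) are exact unless $\varrho_\infty$ is independent of $x$.

Using two slopes at once, we obtain the endpoint case $s=1/3$ of \cite[Theorems 1.1 and 1.2]{MSZ}, without the side conditions and with a faster rate. Let $\|\cdot\|_{\la}$ be the $L^2$ norm with Fourier weight $e^{\la(|k|+|\eta|)^{1/3}}$.

\begin{theorem}\label{T2}
Let $\nu>0$, $R\in\R$ and $\la_0>\la'>0$. If $\eps:=\|\omega_{in}\|_{\la_0}+\|\varrho_{in}\|_{\la_0}$ is small enough, then Theorem \ref{T1} applies, and
\[
\|\varrho_\infty\|_{\la'}+\jb t^2\|\omega_{\neq}^\flat(t)\|_{\la'}\lesssim\eps,\qquad
\|\varrho^\flat(t)-\varrho_\infty\|_{\la'}\lesssim\frac{|R|\eps+\eps^2}{\jb t^3}.
\]
\end{theorem}

Both theorems apply to the data of \cite{MSZ}, although Theorem \ref{T2} measures convergence in Gevrey-3 even when the data are smoother. We do not track the dependence of $\eps_0$ on $\nu$, and we do not prove instability for $s<1/3$.

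Several ideas in the proof are borrowed. The shift by $\Phi$ comes from Bedrossian and Masmoudi \cite{BM}. Regularity along transported curves goes back to Chemin \cite{Ch}, and Constantin, Kukavica and Vicol \cite{CKV} observed that directional Gevrey regularity persists, locally in time, in Lagrangian variables. We use Alinhac's good unknown \cite{Al}, bounded monotone multipliers as in \cite{BGM}, and a Schur test for echoes as in \cite{BMM}. The passage from two directions to joint regularity follows an idea of Hurder and Katok \cite{HK}.

\subsection{Notation and conventions}\label{s:not}
We write $\jb t=(1+t^2)^{1/2}$ and $D=-i\pa_y$. The space $\G^{\la,n}$ of functions of $y$ has the norm $\|\jb D^ne^{\la|D|^{1/3}}g\|_{L^2}$, and $\G^\la=\G^{\la,0}$. For $n\ge1$ it is an algebra. Implicit constants may depend on $\nu,R,c$ and the radii, but never on $\eps$, $t$, or the frequency $N$ introduced below. The letter $c_1$ denotes small positive constants.

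\section{Main difficulties, ideas and sketch of the proof}

The norm $\|\cdot\|_{\la;c}$ is not suited to the evolution, because the flow bends the lines $x=a+cy$. The regularity must be measured along the bent curves. On the other hand, the echoes come from the Orr times $t=\eta/k$ of the Eulerian Fourier modes, which are not visible in coordinates adapted to those curves.

We reconcile the two descriptions one frequency $N$ at a time. The part of the solution near frequency $N$ solves the linearized equations, up to errors that are much smaller than the Gevrey weight requires. Up to time $\theta N^{1/3}$, with $\theta$ small, a plain energy estimate suffices. After that time only the modes $|k|\approx N/t\lesssim N^{2/3}$ resonate. For such $k$, multiplication by $e^{ik\xi}$ almost commutes with a Gevrey-3 weight, so the two descriptions agree on the resonant modes.

\subsection{Coordinate transform}
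Put $f=\omega_{\neq}$, $\phi=\Delta^{-1}f$, $v=u^y$, and
\[
\Theta=(t+c)y+\Phi,\qquad h=\pa_y\Phi=-\int_0^t\omega_0\,ds,\qquad \tau=\pa_y\Theta=t+c+h .
\]
As long as the images of the lines are graphs, we write them as $x=X=\Theta+Z$ with $Z=a+\xi$. We use $(a,y)$ as coordinates and keep the same letters for the unknowns.

From now on $\pa_t$ and $\Gamma$ are the derivatives in $t$ and $y$ at fixed $a$. The original space derivatives are $\pa_1,\pa_2$, and $D_t$ is the material derivative. With $J=1+\pa_a\xi$ and $b=\Gamma X=\tau+\Gamma\xi$, we have
\[
\pa_1=J^{-1}\pa_a,\qquad \pa_2=\Gamma-b\pa_1,\qquad D_t=\pa_t+v\Gamma,\qquad dx\,dy=J\,da\,dy .
\]
Since $D_tX=y+u_0-\pa_2\phi$, the system becomes
\begin{equation}\label{lag}
\begin{gathered}
\pa_t\xi=-\Gamma\phi,\qquad D_t\varrho=Rv,\qquad D_t\omega=\nu\Delta\omega-\pa_1\varrho,\\
v=\pa_1\phi,\qquad\Delta\phi=f,\qquad \pa_t\omega_0-\nu\pa_y^2\omega_0=-\pa_yP_0(vf),
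\end{gathered}
\end{equation}
with $\xi(0)=0$. In particular $\pa_tJ+\Gamma(vJ)=0$, whence
\begin{equation}\label{comm}
[D_t,\pa_1]=(\Gamma v)\pa_1-(\pa_1v)\Gamma,\qquad [\pa_1,\Gamma]=(\Gamma J/J)\pa_1 .
\end{equation}

We also use the Eulerian coordinates $(z,y)$, where $z=x-\Theta=Z$, and the Fourier coefficients
\[
F_k(y)=\frac1{2\pi}\int_\T Fe^{-ikZ}J\,da .
\]
In these coordinates $D_t=\pa_t|_z+\{\phi,\cdot\}$, where
\[
\{F,G\}=\pa_1F\,\Gamma G-\Gamma F\,\pa_1G=\pa_zF\,\pa_yG-\pa_yF\,\pa_zG .
\]
On the $k$-th mode, $\Delta$ acts as $\Delta_k=\mathfrak D_k^2-k^2$, with $\mathfrak D_k=\pa_y-ik\tau$.

\subsection{Bootstrap argument and main propositions}
Fix $\la$ with $\max(\la',\frac23\la_0)<\la<\la_0$. Let $|F|_{j,n}$ be the norm of $H^j(\T_a;\G^{\la,n})$. For $n\ge1$ and $j\in\{-1,0,1\}$ we have $|FG|_{j,n}\lesssim|F|_{1,n}|G|_{j,n}$. Define
\[
\E(t)=|\xi|_{2,20}+|\varrho|_{0,20}+|v|_{0,20}+\|\omega_0\|_{\G^{\la,20}}+\Big(\int_{(t-1)_+}^t|f|_{0,20}^2\,ds\Big)^{1/2}.
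\]
For $S\subset[0,\infty)$, let $\E_S$ be the same quantity with all functions restricted to the $y$-frequencies $|\eta|\in S$.

We first consider smooth solutions, under the bootstrap hypothesis
\begin{equation}\label{boot}
\E(t)\le\eps_1:=C_*\eps\qquad\text{on }[0,T^*].
\end{equation}
Here $C_*\ge1$ is to be chosen and $\eps_1$ is small. Implicit constants do not depend on $C_*$.

\begin{proposition}\label{P:decay}
Under \eqref{boot}, for $t\le T^*$,
\begin{gather*}
\jb t^2|f|_{0,6}+\jb t^4\big(|v|_{1,6}+|\phi|_{2,6}\big)\lesssim\eps_1,\qquad
\int_{(t-1)_+}^t\big(\jb s^4|f|_{1,6}^2+\jb s^8|v|_{2,6}^2\big)ds\lesssim\eps_1^2,\\
\jb t^{1/2}\|\pa_y\omega_0\|_{\G^{\la,6}}+\jb t^{-1}\|h\|_{\G^{\la,6}}+\jb t^{-1/2}\|\pa_yh\|_{\G^{\la,6}}\lesssim\eps_1 .
\end{gather*}
\end{proposition}

\begin{proposition}\label{P:high}
There is $N_1$, independent of $C_*$ and $\eps$, such that under \eqref{boot}
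\[
\E_{[N,N+1]}(t)\le\eps_1N^{-2}\qquad\text{for all integers }N\ge N_1\text{ and }t\le\min(T^*,N^{10}).
\]
\end{proposition}

The first is proved in Section \ref{s:decay}, and the second in Sections \ref{s:weight}--\ref{s:end}. Together they close the bootstrap.

\begin{proposition}[Bootstrap]\label{P:boot}
If $C_*$ is large and then $\eps$ is small, \eqref{boot} implies $\E\le\frac34\eps_1$ on $[0,T^*]$.
\end{proposition}

\begin{proof}
Proposition \ref{P:decay} and \eqref{lag} give
\begin{equation}\label{incr}
|\pa_t\xi|_{2,5}+|\pa_t\varrho|_{0,5}+\|\pa_t\omega_0-\nu\pa_y^2\omega_0\|_{\G^{\la,5}}\lesssim\eps_1\jb t^{-4}.
\end{equation}
Together with the decay of $f$ and $v$, this shows that for $S\subset[0,L]$ and $t\ge t_1\ge2$,
\begin{equation}\label{late}
\E_S(t)\le\E_S(t_1)+C\eps_1\jb L^{15}t_1^{-2}.
\end{equation}
Taking $t_1=N^{10}$, we get $\E_{[N,N+1]}\lesssim\eps_1N^{-2}$ on $[0,T^*]$ for $N\ge N_1$. Fix $N_0$ such that $\E_{[N_0,\infty)}\le\eps_1/4$. Then fix $t_1$ such that, for $L=N_0$, the last term of \eqref{late} is at most $\eps_1/4$.

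The $L^2$ energy estimate for \eqref{sys} gives $\|\omega\|_{L^2}+\|\varrho\|_{L^2}\lesssim\eps e^{Ct}$. Moreover,
\[
\|\phi\|_{H^2_aL^2_y}\lesssim\|v\|_{L^2}+\|\pa_1v\|_{L^2}\lesssim\|\omega\|_{L^2}.
\]
Since $\pa_t\xi=-\Gamma\phi$, it follows that $\E_{[0,N_0]}\le C(N_0,t_1)\eps$ for $t\le t_1$. We take $C_*\ge4C(N_0,t_1)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Smooth data.} Assume first that the data have compactly supported Fourier transform. There is a local solution that is Gevrey-2 in both variables, and it continues as such while $\int\|\nabla u\|_{L^\infty}dt$ is finite. This is the classical propagation of Gevrey regularity by energy estimates \cite{LO,KV}. It involves only derivatives of the transport field, so the shear $y+u_0$ does not affect it. We use it only to know that $\E$ is finite and continuous while the coordinates exist.

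We have $\E(0)\lesssim\eps$. Under \eqref{boot}, Proposition \ref{P:decay} bounds $\nabla u$ in $L^1_{\rm loc}L^\infty$, because
\[
\pa_1u^x=-\pa_2v=b\pa_1v-\Gamma v,\qquad \pa_2u^x=\pa_1v-\omega .
\]
The derivative of the height of a particle with respect to its initial height on a given line equals $\exp\int\Gamma v\,dt$, integrated along the trajectory. So the curves remain graphs. By Proposition \ref{P:boot}, \eqref{boot} holds with $T^*=\infty$.

\emph{Uniqueness and general data.} Let $(u^*,\varrho^*)$ be the difference between a solution $(u,\varrho)$ that obeys the above bounds and any other solution, with full velocity $\tilde V$. Then
\[
\pa_t\varrho^*+\tilde V\cdot\nabla\varrho^*=-\nabla\cdot(\varrho u^*)+Ru^{*y},
\]
and
\[
\|\varrho u^*\|_{L^2}\lesssim\|\varrho\|_{L^2_aL^\infty_y}\|u^*\|_{L^\infty_aL^2_y}\lesssim\|u^*\|_{H^1}.
\]
Since $\nabla\tilde V\in L^1L^\infty$, on bounded time intervals
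\[
\|\varrho^*(t)\|_{H^{-1}}\lesssim\|\varrho^*(0)\|_{H^{-1}}+\int_0^t\|u^*\|_{H^1}ds.
\]
The momentum equation gives
\[
\frac d{dt}\|u^*\|_{L^2}^2+\nu\|u^*\|_{H^1}^2\lesssim(1+\|\nabla u\|_{L^\infty})\|u^*\|_{L^2}^2+\|\varrho^*\|_{H^{-1}}^2 .
\]
By Gronwall's lemma, the difference is controlled in $L^2\times H^{-1}$ by its initial value. This proves uniqueness.

It also shows that the solutions issued from frequency truncations of general data converge. Along a subsequence, the corresponding functions $\xi$ converge locally in $C_tC^1_{a,y}$, and all the bounds pass to the limit.

\emph{Asymptotics.} Statement (1) follows from Proposition \ref{P:decay} and $u^x_{\neq}=bv-\Gamma\phi$. Statement (2) follows from \eqref{incr}. Since $Z$ converges uniformly and $J\approx1$, (2) implies that $\varrho^\flat$ converges in $L^2$. Also,
\begin{equation}\label{prof}
\pa_t\varrho^\flat=R\pa_x\phi^\flat-\nabla\cdot(\varrho^\flat\nabla^\perp\phi^\flat),
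\end{equation}
and the right side is $O(\eps\jb t^{-4})$ in $H^{-1}$.

Finally, fix $k\neq0$. In $H^2(\R)$ we have $f_k=O(t^{-2})$ and $\phi_k=O(t^{-4})$. By interpolation $\|\omega_0\|_{L^\infty}\lesssim\jb t^{-1/4}$, so $\tau/t\to1$ uniformly. The $k$-th mode of the vorticity equation therefore reads
\[
\pa_tf_k+\nu k^2t^2f_k=-ik\varrho_k+o(1)\quad\text{in }L^2.
\]
Hence $t^2f_k-\varrho_k/(i\nu k)\to0$. The other two limits follow from $k^2t^2\phi_k=-f_k+o(t^{-2})$, $v_k=ik\phi_k$ and $u^x_k=-\mathfrak D_k\phi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply the above with $c=1$ and with $c=-1$. By uniqueness, both give the same solution.

For $L\ge\max(1,|k|)$, let $W(\eta)=\exp(\la L^{-2/3}\min(|\eta|,L))$. Then $W\le e^{\la|\eta|^{1/3}}$ and
\[
|W(\eta+\alpha)/W(\eta)-1|\le\la L^{-2/3}|\alpha|e^{\la|\alpha|^{1/3}}.
\]
So, for each $a$, the operator $W\xi W^{-1}$ on $L^2_y$ differs from multiplication by the real function $\xi$ by $O(\eps L^{-2/3})$. Hence $\|We^{-ik\xi}W^{-1}\|\le e^{C\eps L^{1/3}}$, and
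\[
\|\widehat{F_k}\|_{L^2(|\eta|\ge L)}\lesssim e^{-(\la-C\eps)L^{1/3}}|F|_{0,1}.
\]
Up to normalization, $\widehat{F^\flat}(k,\eta)=\widehat{F_k}(\eta+ck)$. For one of the two values of $c$ we have $|\eta+ck|=|k|+|\eta|$.

Fix $\la''\in(\la',\la)$ and sum over the integers $L$ and $|k|\le L$. For small $\eps$, this bounds $\|F^\flat\|_{\la''}$ by the sum of the norms $|F|_{0,1}$ for the two slopes. Thus $\varrho^\flat$, $\jb t^2f^\flat$ and $\jb t^4\phi^\flat$ are $O(\eps)$ in $\|\cdot\|_{\la''}$. Integrating \eqref{prof} in time completes the proof.
\end{proof}

\section{Elliptic and parabolic estimates}\label{s:decay}

\begin{proof}[Proof of Proposition \ref{P:decay}]
Put $t_c=\jb{t+c}\approx\jb t$. By \eqref{boot},
\[
|J^{-1}-1|_{1,19}\lesssim\eps_1,\qquad |b/J-(t+c)|_{1,19}\lesssim\eps_1t_c.
\]
Since $\Delta=\pa_1^2+b\pa_1b\pa_1-\Gamma b\pa_1-b\pa_1\Gamma+\Gamma^2$ as operators, for $j=1,2$ and $1\le n\le18$ we get
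\begin{equation}\label{lap}
|\Delta F-t_c^2\pa_a^2F|_{j-2,n}\lesssim\eps_1t_c^2|F|_{j,n}+t_c|F|_{j-1,n+2}.
\end{equation}
Let $F^\circ$ be $F$ minus its mean in $a$. If $P_0F=0$, that mean equals the mean of $-F\pa_a\xi$. In that case $|F|_{j,n}\approx|F^\circ|_{j,n}$ for $j=0,1,2$.

The equation for $f$ is
\[
\pa_tf-\nu\Delta f=-\pa_1\varrho-v\Gamma f-v\pa_y\omega_0+\pa_yP_0(vf).
\]
Because $L^1(\T)\subset H^{-1}(\T)$, the right side has $|\cdot|_{-1,n}$ norm $\lesssim\eps_1+|f|_{0,n+2}$. Pairing with $f^\circ$ and using \eqref{lap}, we get
\begin{equation}\label{par}
\frac d{dt}|f^\circ|_{0,n}^2+c_1t_c^2|f^\circ|_{1,n}^2\lesssim|f|_{0,n+2}^2+\eps_1^2t_c^{-2}.
\end{equation}
The initial value is $O(\eps)$, since $\la<\la_0$. Taking $n=18,16,14$ in turn gives
\[
|f|_{0,18}\lesssim\eps_1,\qquad |f|_{0,16}\lesssim\eps_1t_c^{-1},\qquad |f|_{0,14}\lesssim\eps_1t_c^{-2}.
\]
Integrating \eqref{par} with $n=14$ over $[(t-1)_+,t]$ gives the bound for $|f|_{1,14}$.

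Next, $\Delta v=\pa_1f$ and $P_0v=0$. So \eqref{lap} yields
\[
|v|_{j,n}\lesssim t_c^{-2}|f|_{j-1,n}+t_c^{-1}|v|_{j-1,n+2}.
\]
Taking $j=1$ and $n=14,12,10,8$ gives $|v|_{1,8}\lesssim\eps_1t_c^{-4}$. Then $j=2$, $n=6$ gives the bound for $|v|_{2,6}$. The bound for $\phi$ follows from $\pa_a\phi=Jv$.

The source in the heat equation for $\omega_0$ is now $O(\eps_1^2\jb t^{-6})$ in $\G^{\la,7}$. Duhamel's formula gives the bound for $\pa_y\omega_0$, and integration in time gives the bounds for $h$.
\end{proof}

\section{Construction of the weight and the good unknowns}\label{s:weight}

From now on $N$ is a large integer and $t\le t^*:=\min(T^*,N^{10})$. Powers of $N$, and hence powers of $t$, will be harmless.

\subsection{The weight}
Put
\[
\sigma=\la_0N^{-2/3},\quad M=e^{\sigma N/2},\quad m(\eta)=e^{\sigma\min(|\eta|,N/2)},\quad
B(\eta)=1+\frac M{\cosh\sigma(\eta-N)} .
\]
These multipliers act in $y$, at fixed $a$. We denote by $\|\cdot\|$ and $\jb{\cdot,\cdot}$ the norm and inner product of $L^2(J\,da\,dy)$, or of $L^2(\R)$ for functions of $y$. We write $\|F\|_B=\|BF\|$ and $\|F\|_{B,j}=\|BF\|_{H^j_aL^2_y}$.

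Let $|g|$ be the norm of $\G^{2\la_0/3,1}$, and $|F|_j$ that of $H^j(\T;\G^{2\la_0/3,1})$. In these norms, the bounds of \eqref{boot} and Proposition \ref{P:decay} hold for $\Gamma$-derivatives of every order. Since $m\le\exp(2^{-2/3}\la_0|\eta|^{1/3})$ and $2^{-2/3}<2/3$, we have $\|\jb\eta^nm\hat g\|_{L^1\cap L^2}\lesssim_n|g|$ for every $n$.

We have $|B'|\le\sigma B$, $|B''|\le\sigma^2B$ and $1\le B\le1+M$. Hence, for $W\in\{B^{\pm1},m^{\pm1}\}$,
\begin{equation}\label{mod}
W(\eta+\alpha)\le2m(\alpha)W(\eta),\qquad |W(\eta+\alpha)-W(\eta)|\lesssim\sigma|\alpha|m(\alpha)W(\eta).
\end{equation}
Also $B\le3$ outside $[N/2,3N/2]$. Therefore, for each $a$ and hence in all our norms,
\begin{equation}\label{bern}
\|\Gamma F\|_B\lesssim N\|F\|_B+\|\Gamma F\|,\qquad N\|F\|_B\lesssim\|\Gamma F\|_B+N\|F\| .
\end{equation}

For a function $p(y)$, let $E_p=BpB^{-1}-p$. By \eqref{mod} and Young's inequality, as operators on $L^2_y$,
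\begin{equation}\label{Ep}
\|BpB^{-1}\|\lesssim\|m\hat p\|_{L^1},\qquad \|E_p\|\lesssim\sigma|p'|,\qquad \|[p,E_p]\|\lesssim\sigma^2|p'|^2 .
\end{equation}
The first two bounds hold for any $W$ in place of $B$. For the third, write $[p,E_p]=[p,[B,p]]B^{-1}+E_p^2$. The second difference of $B$ at $\eta$ with steps $\alpha_1,\alpha_2$ is $\lesssim\sigma^2|\alpha_1\alpha_2|m(\alpha_1)m(\alpha_2)B(\eta)$, which gives the claim.

Thus products are estimated in $B$-weighted norms by H\"older's inequality in $a$. In particular, $\|pF\|_{B,j}\lesssim|p|_1\|F\|_{B,j}$ for $j\in\{-1,0,1\}$. Moreover,
\begin{equation}\label{Q}
B\pa_iB^{-1}=\pa_i+Q_i\pa_1,\qquad Q_1=E_{1/J}J,\qquad Q_2=-E_{b/J}J .
\end{equation}
The operators $Q_1$, $\jb t^{-1}Q_2$ and their adjoints have norm $\lesssim\sigma\eps_1$ on $L^2$ and on $H^1_aL^2_y$.

For $\kappa>0$, let $\Lambda=\kappa+\pa_1$ and $\ell=\kappa^{-1/2}+\kappa^{-1}$. The operator $\pa_1$ is skew-adjoint. So \eqref{Q} and the Sobolev inequality in $a$ give
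\begin{equation}\label{Lam}
\begin{gathered}
\|\Lambda F\|_B\approx\kappa\|F\|_B+\|\pa_1F\|_B,\qquad \|BF\|_{L^\infty_aL^2_y}\lesssim\ell\|\Lambda F\|_B,\\
\|\Lambda^{-1}F\|_B\lesssim(1+\kappa^{-1})\|F\|_{B,-1}.
\end{gathered}
\end{equation}
For the last bound, write $JF=F^{(0)}+\pa_aF^{(1)}$.

The next lemma compares the two coordinate systems.

\begin{lemma}\label{L:four}
Let $K\ge1$, with $K\sigma\eps_1$ small. Let $P$ be the projection onto a set $\mathcal K$ of Eulerian modes with $|k|\le K$. Then, for $W=B$ or $W=m$,
\[
\|WPW^{-1}-P\|\lesssim K\sigma\eps_1,\qquad \|WPF\|^2\approx\sum_{k\in\mathcal K}\|WF_k\|^2\lesssim\|WF\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Sg=\sum_{|k|\le K}g_k(y)e^{ikZ}$. This is $\sqrt{2\pi}$ times an isometry from $\ell^2L^2_y$ to $L^2(J\,da\,dy)$. The map $F\mapsto(F_k)$ is $(2\pi)^{-1}\mathcal S^*J$, where the adjoint is taken for $da\,dy$. It therefore suffices to prove
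\[
\|W\mathcal SW^{-1}-\mathcal S\|\lesssim K\sigma\eps_1\qquad\text{for }W\in\{B^{\pm1},m^{\pm1}\}.
\]
We treat $0\le k\le K$; negative $k$ are symmetric.

For fixed $a$, the operator $U_a=e^{iZ(a,\cdot)}$ is unitary on $L^2_y$. By \eqref{Ep}, $\tilde U_a=WU_aW^{-1}$ satisfies $\|\tilde U_a-U_a\|\lesssim\sigma\eps_1$. On the circle $|\zeta|=1+1/K$, a Neumann series gives
\[
(\zeta-\tilde U_a)^{-1}-(\zeta-U_a)^{-1}=(\zeta-U_a)^{-1}E_{a,\zeta}(\zeta-U_a)^{-1},\qquad\|E_{a,\zeta}\|\lesssim\sigma\eps_1 .
\]
Put $g(\zeta)=\sum\zeta^kg_k$. By Cauchy's formula, the pairing of $\sum(\tilde U_a^k-U_a^k)g_k$ with a function $F$ is at most
\[
C\sigma\eps_1\int_\T\oint\|(\zeta-U_a)^{-1}g(\zeta)\|_{L^2_y}\,\|(\bar\zeta-U_a^*)^{-1}F(a)\|_{L^2_y}\,|d\zeta|\,da .
\]
The integral of $|\zeta-e^{iZ(a,y)}|^{-2}$, in $a$ or in $\zeta$, is $O(K)$. Also $\oint\|g(\zeta)\|^2|d\zeta|\lesssim\sum\|g_k\|^2$. The Cauchy--Schwarz inequality concludes the proof.
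\end{proof}

\subsection{Linearization at frequency $N$}
Let $\delta=M\mathbf 1_{|D|>N/2}$. This operator behaves like a derivation.

\begin{lemma}\label{L:der}
Let $\mathcal R(F,G)=\delta(FG)-F\delta G-G\delta F$. For $j\in\{-1,0,1\}$ and $n\ge0$,
\[
\|\Gamma^n\mathcal R(F,G)\|_{B,j}\lesssim_n|F|_1|G|_j .
\]
Also, $\mathcal R(F,G)$ is unchanged when a constant is added to $F$.
\end{lemma}

\begin{proof}
Let $\iota=\mathbf 1_{|\cdot|>N/2}$. We claim that
\[
MB(\alpha+\zeta)\,|\iota(\alpha+\zeta)-\iota(\alpha)-\iota(\zeta)|\lesssim m(\alpha)m(\zeta).
\]
There are three cases.
\begin{itemize}
\item If $|\alpha|,|\zeta|>N/2$, the right side is $M^2$, and $B\le1+M$.
\item If exactly one of them exceeds $N/2$, the right side is at least $M$. The left side vanishes unless $|\alpha+\zeta|\le N/2$, where $B\le3$.
\item If neither does, the left side vanishes unless $N/2<|\alpha+\zeta|\le N$. There $MB(\alpha+\zeta)\le3e^{\sigma|\alpha+\zeta|}\le3m(\alpha)m(\zeta)$.
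\end{itemize}
Young's inequality gives the bound in $y$. Since $\mathcal R$ is bilinear, Leibniz's rule and $H^1(\T)\subset L^\infty$ give the bound in $a$. The last statement holds because $\delta$ annihilates constants.
\end{proof}

Define $\delta\Phi=\pa_y^{-1}\delta h$, $\chi=\delta\Phi+\delta\xi$, and the good unknowns
\[
\dot F=\delta F-\chi\pa_1F,\qquad \dot\psi=\pa_y^{-2}\delta\omega_0+\dot\phi .
\]
Then $\delta J=\pa_a\chi$ and $\delta b=\Gamma\chi$, and \eqref{lag} gives
\begin{equation}\label{chi}
\pa_t\chi+\Gamma(v\chi)=-\Gamma\dot\psi,\qquad\chi(0)=0 .
\end{equation}
Apply $\delta$ to $\pa_aF=J\pa_1F$, to $\pa_2F=\Gamma F-b\pa_1F$ and to $D_tF=\pa_tF+v\Gamma F$. Using \eqref{comm} and \eqref{chi} for the last one, we find the exact identities
\[
(\pa_iF)^{\displaystyle\cdot}=\pa_i\dot F+r_i(F),\qquad (D_tF)^{\displaystyle\cdot}=D_t\dot F+\{\dot\psi,F\}+r_0(F),
\]
where
\begin{gather*}
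r_1(F)=-J^{-1}\mathcal R(J,\pa_1F),\qquad r_2(F)=-b\,r_1(F)-\mathcal R(b,\pa_1F),\\
r_0(F)=r_1(\phi)\Gamma F+\mathcal R(v,\Gamma F).
\end{gather*}
Consequently,
\begin{equation}\label{lin}
\left\{\begin{aligned}
&D_t\dot\varrho+\{\dot\psi,\varrho\}=R\pa_1\dot\psi+S_1,\\
&D_t\dot\omega+\{\dot\psi,\omega\}=\nu\Delta\dot\omega-\pa_1\dot\varrho+S_2,\\
&\Delta\dot\psi=\dot\omega+S_3,
\end{aligned}\right.
\end{equation}
with
\begin{gather*}
S_1=Rr_1(\phi)-r_0(\varrho),\qquad S_3=-\sum_{i=1,2}\big(\pa_ir_i(\phi)+r_i(\pa_i\phi)\big),\\
S_2=-r_0(\omega)-r_1(\varrho)+\nu\sum_{i=1,2}\big(\pa_ir_i(f)+r_i(\pa_if)\big).
\end{gather*}

We write $\cO$ for any quantity bounded by $N^C(\eps_1+|f|_1+|v|_2)$, or for any function whose norm $\|\cdot\|_B$ is so bounded. By Proposition \ref{P:decay}, $\cO$ has norm at most $N^C\eps_1$ in $L^2(0,t^*)$.

For $i=1,2$ and $j=0,1,2$, Lemma \ref{L:der} bounds $r_i(F)$ and its $\Gamma$-derivatives in $\|\cdot\|_{B,j-1}$ by $N^C|F|_j$. It also gives $\|r_0(F)\|_B\lesssim\eps_1|F|_0$. Hence
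\begin{equation}\label{src}
\|S_1\|_B+\|S_3\|_B\le N^C\eps_1,\qquad\|S_2\|_{B,-1}=\cO .
\end{equation}

Since $M=m$ on the support of $\delta$, the bootstrap hypothesis controls the new unknowns \emph{without the weight} $B$. For each fixed $n$,
\begin{equation}\label{unw}
\begin{gathered}
\|\Gamma^n\chi\|_{H^2_aL^2_y}+\|\Gamma^n\dot\psi\|_{H^1_aL^2_y}+\|\Gamma^n\delta\varrho\|+\|\Gamma^n(\dot\varrho,\dot\omega)\|_{H^{-1}_aL^2_y}\le N^C\eps_1,\\
\|\Gamma^n\dot\psi\|_{H^2_aL^2_y}+\|\Gamma^n\dot\omega\|=\cO .
\end{gathered}
\end{equation}
The same bounds hold for the projections onto the modes $|k|\le K\le N$, by the formula for $F_k$. By \eqref{comm}, the functions $\Lambda^{-1}\dot\varrho$, $\Lambda^{-1}\dot\omega$ and their first $\Gamma$-derivatives are $O(N^C\eps_1)$ in $L^2$ whenever $N^{-9}\le\kappa\le N$. We will use \eqref{unw} to absorb the unweighted terms in \eqref{bern} without further comment.

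Finally, $MB\lesssim e^{\la_0|\eta|^{1/3}}$ for $|\eta|>N/2$. Therefore
\begin{equation}\label{data}
\|\dot\varrho(0)\|_B+\|\dot\omega(0)\|_B\lesssim\eps .
\end{equation}

\section{Non-resonant estimates}\label{s:nr}

Let $\theta\in(0,1)$ be small and $T=\theta N^{1/3}$. We cut $[0,t^*]$ into the \emph{initial interval} $[0,T]$, on which we put $t_0=T$, and $O(\log N)$ \emph{later intervals} $[t_0,2t_0]$ with $t_0=2^nT$. All intervals are truncated at $t^*$. On each interval we put
\[
\kappa=N/t_0,\qquad\Lambda=\kappa+\pa_1,\qquad\vartheta=\Lambda^{-1}\dot\varrho,\qquad\Omega=\Lambda^{-1}\dot\omega,\qquad \sE^2=\|\vartheta\|_B^2+\|\Omega\|_B^2 .
\]

On a later interval, let $\Plo$, $\Pres$ and $\Phh$ project onto the Eulerian modes
\[
|k|<\kappa/C_0,\qquad \kappa/C_0\le|k|\le C_0\kappa,\qquad |k|>C_0\kappa,
\]
where $C_0$ is a large absolute constant. These projections commute with $\pa_1$, $\pa_2$ and $\pa_t|_z$. Lemma \ref{L:four} applies with $K=\max(1,2C_0\kappa)$, since $K\sigma\lesssim\theta^{-1}$. In particular they are bounded for $\|\cdot\|_B$.

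We choose $\theta$ first, and then $\eps_1$ small and $N$ large. Constants on the later intervals may depend on $\theta$. Those on the initial interval do not.

\subsection{Coercivity}
On the initial interval, let $P$ be the identity and $q=1$. On a later interval, let $P\in\{\Plo,\Phh\}$ and $q=t_0$.

\begin{lemma}\label{L:coer}
If $F=PF$ and $G=PG$, then
\begin{gather}
|\jb{B\Lambda G,BF}|+|\jb{B\pa_1G,BF}|\lesssim\|G\|_B\|\Lambda F\|_B,\label{dual}\\
q^2\|\Lambda F\|_B^2\lesssim-\Re\jb{B\Delta F,BF}+N^2\|F\|^2+\|\Gamma F\|^2 .\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $P=\Plo$ and $\kappa\le C_0$. Then $F$ and $G$ depend only on $y$, and both claims follow from \eqref{bern} and $N=t_0\kappa$. We now exclude this case.

If $P=\Phh$, Lemma \ref{L:four} gives $\|(1-P)BF\|\le\frac12\|BF\|$. Hence
\begin{equation}\label{poin}
\max(1,C_0\kappa)\|F\|_B\lesssim\|\pa_1F\|_B .
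\end{equation}
In the remaining cases $\kappa\ge1$. So we always have $\|F\|_{B,1}\lesssim\|\Lambda F\|_B$. Now \eqref{dual} follows from \eqref{Q} and an integration by parts.

Similarly,
\[
B\Delta B^{-1}-\Delta=\sum_i(\pa_iQ_i\pa_1+Q_i\pa_1\pa_i+Q_i\pa_1Q_i\pa_1),
\]
and an integration by parts gives
\[
-\Re\jb{B\Delta F,BF}\ge\tfrac12\|\nabla BF\|^2-C(\sigma\eps_1t_0)^2\|\Lambda F\|_B^2,\qquad \nabla=(\pa_1,\pa_2).
\]
Since $\sigma t_0\lesssim q$, it remains to prove
\[
q\|\Lambda F\|_B\lesssim\|\nabla BF\|+N\|F\|+\|\Gamma F\|.
\]
We use $\pa_2=\Gamma-b\pa_1$ and \eqref{bern} in each case.
\begin{itemize}
\item On the initial interval $|b|\lesssim T$. Hence $N\|F\|_B\lesssim T\|\nabla BF\|+N\|F\|$, and $\kappa=N/T$.
\item If $P=\Phh$, then $|b|\ge t_0/2$, so $t_0\|\pa_1F\|_B\lesssim\|\pa_2BF\|+N\|F\|_B+\|\Gamma F\|$. By \eqref{poin}, $N\|F\|_B\lesssim C_0^{-1}t_0\|\pa_1F\|_B$.
\item If $P=\Plo$, then $|b|\le3t_0$, so $N\|F\|_B\lesssim\|\pa_2BF\|+t_0\|\pa_1F\|_B+N\|F\|$. By Lemma \ref{L:four}, $t_0\|\pa_1F\|_B\lesssim C_0^{-1}N\|F\|_B$.
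\end{itemize}
The constants in the last two cases are absolute, so we conclude by taking $C_0$ large.
\end{proof}

Apply the lemma to $\Lambda P\dot\psi$ and to $P\dot\psi$. With \eqref{lin}, \eqref{src} and \eqref{unw}, it gives
\begin{equation}\label{ell}
q^2\|\Lambda^2P\dot\psi\|_B\lesssim\|P\dot\omega\|_B+\cO,\qquad q^2\|\Lambda P\dot\psi\|_B\lesssim\|P\Omega\|_B+N^C\eps_1 .
\end{equation}
We will see in \eqref{ellres} that both bounds also hold for $P=\Pres$, with $q=1$.

\subsection{Transport and reaction terms}
The flow preserves $J\,da\,dy$, and $BD_t=D_tB+E_v\Gamma B$. Hence, for every $G$,
\begin{equation}\label{en}
\frac12\frac d{dt}\|G\|_B^2\le\Re\jb{BD_tG,BG}+C\sigma\eps_1\jb t^{-4}\big(N\|G\|_B+\|\Gamma G\|\big)\|G\|_B .
\end{equation}
With $\mathcal C=\Lambda^{-1}[D_t,\pa_1]$, the system \eqref{lin} becomes
\begin{equation}\label{lin2}
\begin{aligned}
D_t\vartheta&=-\mathcal C\vartheta-\Lambda^{-1}\{\dot\psi,\varrho\}+R\Lambda^{-1}\pa_1\dot\psi+\cO,\\
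D_t\Omega-\nu\Delta\Omega&=-\mathcal C\Omega-\Lambda^{-1}\{\dot\psi,\omega\}-\pa_1\vartheta+\cO .
\end{aligned}
\end{equation}
On a later interval put $\mathfrak t=t_0^{-4}(N+t_0)$. Since $t_0\ge T$, we have $\mathfrak t\lesssim t_0^{-1}$.

\begin{lemma}\label{L:tr}
Let $F\in\{\vartheta,\Omega\}$. On the initial interval,
\[
\|\mathcal CF\|_B\lesssim T|v|_2\|F\|_B+\cO.
\]
On a later interval, for $P\in\{\Plo,\Pres\}$,
\begin{equation}\label{tr}
\|\mathcal CF\|_B+\|P\{\phi,F\}\|_B+\|\{\phi,PF\}\|_B\lesssim\eps_1\mathfrak t\|F\|_B+\cO .
\end{equation}
On every interval, if $\Psi$ is $\dot\psi$ or one of its projections and $G\in\{\varrho,\omega,f\}$, then
\begin{equation}\label{re}
\|\Lambda^{-1}\{\Psi,G\}\|_B\lesssim\ell t_0|G|_0\|\Lambda^2\Psi\|_B+\cO,\qquad\|\Lambda^{-1}\pa_1\Psi\|_B\lesssim\ell t_0\|\Lambda^2\Psi\|_B .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm},
\[
[D_t,\pa_1]F=\pa_1(F\Gamma v)-F\pa_1\Gamma v-(\pa_1v)\Gamma F.
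\]
Placing the coefficients in $L^\infty_a$ and using $N/\kappa=T$ gives the first claim. Placing the last two products in $L^1_a\subset H^{-1}_a$ instead, and using \eqref{Lam}, gives
\[
\|\mathcal CF\|_B\lesssim(1+\kappa^{-1})N|v|_1\|F\|_B+\cO.
\]
This is the first bound in \eqref{tr}. For the other two, write
\[
\{\phi,F\}=v\Gamma F-\Gamma\phi\,\pa_1F=v\Gamma F+F\pa_1\Gamma\phi-\pa_1(F\Gamma\phi).
\]
The coefficients are $O(\eps_1t_0^{-4})$ in $|\cdot|_1$. The operator $P\pa_1$ has norm $\lesssim\kappa\le N$ by Lemma \ref{L:four}. This proves \eqref{tr}.

Next,
\[
\{\Psi,G\}=\pa_1\Psi\,\Gamma G+G\pa_1\Gamma\Psi-\pa_1(G\Gamma\Psi).
\]
Placing $G$ in $L^2_a$, we get from \eqref{comm} and \eqref{bern}
\[
\|\Lambda^{-1}\{\Psi,G\}\|_B\lesssim N|G|_0\big(\kappa^{-1}\|B\pa_1\Psi\|_{L^\infty_aL^2_y}+\|B\Psi\|_{L^\infty_aL^2_y}\big)+\cO .
\]
By \eqref{Lam}, the bracket is $\lesssim\ell\kappa^{-1}\|\Lambda^2\Psi\|_B$. Finally, $\|\Lambda^{-1}\pa_1\Psi\|_B\lesssim\kappa^{-2}\|\Lambda^2\Psi\|_B$ and $\kappa^{-2}\le\ell t_0$.
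\end{proof}

\subsection{The initial interval}
Here $\ell T\le2T^{3/2}N^{-1/2}\le2$. Apply \eqref{en} to \eqref{lin2}, and use Lemmas \ref{L:coer} and \ref{L:tr} together with \eqref{ell}. This gives
\[
\frac d{dt}\sE^2+c_1\|\dot\omega\|_B^2\lesssim\big(1+\eps_1N^{1/3}\jb t^{-4}+T|v|_2\big)\sE^2+\cO^2 .
\]
Since $\int|v|_2\,dt\lesssim\eps_1$, it follows from \eqref{data} that on the initial interval
\begin{equation}\label{init}
\sup\sE+\Big(\int\|\dot\omega\|_B^2dt\Big)^{1/2}\le\eps_1N^Ce^{C(\theta+\eps_1)N^{1/3}},
\end{equation}
with $C$ independent of $\theta$.

\subsection{The later intervals}
Fix a later interval $I$, and put
\begin{equation}\label{beta}
A=\frac N{\kappa^3},\qquad\gamma=\eps_1^{1/2}A,\qquad\beta=\frac{N^{1/4}+\kappa\min(\gamma^{1/2},\gamma^{1/4})}{t_0}.
\end{equation}
The number $\beta$ is the growth rate that we allow. Define
\[
\tn F^2=\int_Ie^{-2\beta(t-t_0)}\|F\|^2dt,\qquad\tn F_\infty=\sup_Ie^{-\beta(t-t_0)}\|F\|,
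\]
\[
\se=\tn{B\vartheta},\qquad\sr=\tn{B\Pres\dot\omega},\qquad\sn=\tn{B\Plo\dot\omega}+\tn{B\Phh\dot\omega}.
\]
Let $Y$ denote any quantity bounded by $N^C(\sE(t_0)+\eps_1)$.

We always have $\ell\lesssim t_0$. If the resonant set is empty, then $\sr=0$. Otherwise $\kappa\gtrsim1$, $t_0\lesssim N$ and $\ell\approx\kappa^{-1/2}$. By \eqref{ell},
\[
\tn{B\Lambda^2\dot\psi}\lesssim\sr+t_0^{-2}\sn+Y.
\]

Apply \eqref{en} to $\vartheta$. Since $\eps_1\mathfrak t\ll\beta$, Lemma \ref{L:tr} gives
\begin{equation}\label{A}
\beta\se+\beta^{1/2}\tn{B\vartheta}_\infty\lesssim\ell t_0\tn{B\Lambda^2\dot\psi}+Y\lesssim t_0\kappa^{-1/2}\sr+\sn+Y .
\end{equation}

Next apply \eqref{en} to $P\Omega$, for $P\in\{\Plo,\Phh\}$. The commutator $[D_t,P]=[\{\phi,\cdot\},P]$ is controlled by \eqref{tr}, since $\Phh=1-\Plo-\Pres$. Using Lemma \ref{L:coer} and $\|P\Omega\|_B\lesssim\kappa^{-1}\|P\dot\omega\|_B$, we get
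\[
\tn{BP\Omega}_\infty^2+t_0^2\tn{BP\dot\omega}^2\lesssim\Big(\se+\eps_1\kappa^{-2}\mathfrak t(\sr+\sn)+\eps_1\kappa^{-1}\ell t_0\tn{B\Lambda^2\dot\psi}+Y\Big)\sn+Y^2 .
\]
Now $\kappa^{-2}\mathfrak t\lesssim1$ and $\kappa^{-1}\le t_0$. So the bracket is $\lesssim\se+\eps_1t_0^2(\sr+\sn)+Y$. It follows that $\sn\lesssim t_0^{-2}\se+\sr+Y$.

We insert this in \eqref{A}. Since $\beta\gg t_0^{-2}$ and $t_0\kappa^{-1/2}\ge\theta^{3/2}$, we obtain
\begin{equation}\label{slave}
\se\lesssim\beta^{-1}t_0\kappa^{-1/2}\sr+Y,\qquad\sn\lesssim\sr+Y .
\end{equation}
Everything is thus controlled by the resonant modes.

\section{Estimate of the resonant modes}\label{s:res}

We keep the notation of the last subsection and prove that $\sr\le Y$. The indices $k,l$ range over the resonant set, which we assume to be non-empty. Thus $|k|\approx|l|\approx\kappa\gtrsim1$ and $t_0\lesssim N$. For a function $g(y)$, put
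\[
\|g\|_{n,k}=\|\jb{D/\kappa}^n(e^{-ik\Theta}g)\|,
\]
and define $\tn g_{n,k}$ accordingly. For $n\ge0$, this norm is equivalent to $\sum_{i\le n}\kappa^{-i}\|\mathfrak D_k^ig\|$.

We have $B\mathfrak D_kB^{-1}=\mathfrak D_k-ikE_h$ and $[\mathfrak D_k,E_h]=E_{\pa_yh}-ik[h,E_h]$. Also $\sigma|\pa_yh|\lesssim\eps_1N^{-1/6}$, by Proposition \ref{P:decay}. So \eqref{Ep} shows that $E_h$ and its adjoint have norm $\lesssim\eps_1$ for $\|\cdot\|_{0,k}$ and $\|\cdot\|_{1,k}$. By duality, the same holds for $\|\cdot\|_{-1,k}$. Writing $B\Delta_kB^{-1}=\Delta_k+\mathcal P_k$, we deduce
\begin{equation}\label{Pk}
\|\mathcal P_kg\|_{n-2,k}\lesssim\eps_1\kappa^2\|g\|_{n,k}\quad(n=0,1,2),\qquad\|Bg\|_{2,k}\approx\sum_{i\le2}\kappa^{-i}\|B\mathfrak D_k^ig\| .
\end{equation}
In particular, the last equation of \eqref{lin} gives
\begin{equation}\label{ellres}
\kappa^2\|B\dot\psi_k\|_{2,k}\lesssim\|B\dot\omega_k\|+N^C\eps_1 .
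\end{equation}
By Lemma \ref{L:four}, this proves \eqref{ell} for $P=\Pres$ and $q=1$.

\subsection{A single mode}
The first lemma handles the linear coupling, which is not small.

\begin{lemma}\label{L:one}
Suppose that on $I$
\[
\pa_t\rho=ikR\Psi+F,\qquad\pa_t\varpi-\nu\Delta_k\varpi+ik\rho=G,\qquad\Delta_k\Psi=\varpi+H .
\]
Then
\[
\kappa\tn\varpi\lesssim\|\rho(t_0)\|+\|\varpi(t_0)\|+\beta^{-1/2}\tn F+\kappa^{-1}\tn G_{-2,k}+\tn H .
\]
\end{lemma}

\begin{proof}
Multiply all functions by $e^{-ik\Theta}$, keeping their names. Then $\Delta_k$ becomes $\pa_y^2-k^2$, and $\pa_t$ becomes $\pa_t+iky+iku_0$. In the Fourier variable $s=\eta/k$, the operator $\pa_t+iky$ is $\pa_t-\pa_s$, and $\hat\Psi=-k^{-2}\jb s^{-2}(\hat\varpi+\hat H)$.

Let $p(s)=e^{L\arctan s}$ and
\[
\mathcal N=\frac12\int p\,\big(|\hat\rho|^2+\jb s^{-2}|\hat\varpi|^2\big)d\eta .
\]
Leaving aside $F$, $G$, $H$ and $u_0$, we find
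\[
\mathcal N'+\int p\Big(\frac{L|\hat\rho|^2}{2\jb s^2}+\Big(\nu k^2+\frac{L/2-s}{\jb s^4}\Big)|\hat\varpi|^2\Big)d\eta\le(1+|R|)|k|\int\frac{p\,|\hat\rho||\hat\varpi|}{\jb s^2}d\eta .
\]
Fix $L=L(\nu,R)$ large. Then the left side absorbs the right side, and it leaves the damping $c_1\big(\|\jb s^{-1}\hat\rho\|^2+\kappa^2\|\varpi\|^2\big)$.

The function $u_0$ enters only through commutators with the two multipliers. Since $|k|\ge1$,
\[
|k|\,|p(\eta/k)-p(\zeta/k)|\lesssim|\eta-\zeta|\jb{\eta-\zeta}^2\jb{\eta/k}^{-1}\jb{\zeta/k}^{-1}.
\]
Also $p\jb s^{-2}$ is Lipschitz. So these commutators contribute at most
\[
C\|\jb\eta^2\hat\omega_0\|_{L^1}\big(\|\jb s^{-1}\hat\rho\|^2+\|\varpi\|^2\big),
\]
which is absorbed because $\eps_1$ is small.

The sources contribute at most $C\big(\|\rho\|\|F\|+\|\varpi\|\|\jb s^{-2}\hat G\|+\|\jb s^{-1}\hat\rho\|\|H\|\big)$. Multiply by $e^{-2\beta(t-t_0)}$, apply Young's inequality and integrate.
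\end{proof}

\subsection{Two modes}
Put $d=t_0/\kappa$. This is the time between consecutive resonances, and $A=d/\kappa$. The second lemma says that a force created at the resonance of the mode $l$ reaches the resonance of the mode $k$ only after a delay of order $d|k-l|$.

\begin{lemma}\label{L:two}
Let $j=k-l$ and $U(t)=\int_{t_0}^tF(t')\,dt'$. Then $\tn U_{-2,k}\lesssim\mathsf b_j\tn F_{2,l}$, where
\[
\mathsf b_j=(1+\eps_1A|j|)^2e^{-c_1\beta d|j|}+\jb{dj}^{-1}.
\]
\end{lemma}

\begin{proof}
We argue by duality, with a test function $H(t)$. Write $F(t')=e^{il\Theta(t')}F^\sharp$ and $H(t)=e^{ik\Theta(t)}H^\sharp$. The phase $S=l\Theta(t')-k\Theta(t)$ satisfies $(1-\kappa^{-1}\pa_y)e^{iS}=(1+i\mu)e^{iS}$, where
\[
\mu(t,t',y)=\frac{k\tau(t)-l\tau(t')}\kappa=\frac k\kappa\big(\tau(t)-\tau(t')\big)+\frac j\kappa\tau(t').
\]
We have $\tau\approx t_0$ and $\pa_t\tau=1-\omega_0\approx1$. Therefore
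\[
|\pa_t\mu|\approx|\pa_{t'}\mu|\approx1,\qquad|\pa_y\mu|+|\pa_y^2\mu|\lesssim\eps_1(|t-t'|+d|j|)\lesssim\eps_1(|\mu|+d|j|).
\]
Two integrations by parts give
\[
\Big|\int F(t')\overline{H(t)}\,dy\Big|\lesssim\int\frac1{\jb\mu^2}\Big(1+\frac{\eps_1A|j|}{\jb\mu}\Big)^2\sum_{i,i'\le2}\frac{|\pa_y^iF^\sharp|\,|\pa_y^{i'}H^\sharp|}{\kappa^{i+i'}}\,dy .
\]
For each fixed $y$, we apply Schur's test in $(t,t')$ to the kernel
\[
e^{-\beta(t-t')}\jb\mu^{-2}\big(1+\eps_1A|j|/\jb\mu\big)^2\mathbf 1_{t'\le t}.
\]
Where $t-t'\ge c_1d|j|$, its integral in either variable is $\lesssim(1+\eps_1A|j|)^2e^{-c_1\beta d|j|}$. Where $t-t'<c_1d|j|$, with $c_1$ small, we have $|\mu|\gtrsim d|j|$. There the kernel is $\lesssim\jb{dj}^{-2}$, and its integral is $\lesssim\jb{dj}^{-1}$. The Cauchy--Schwarz inequality in $y$ concludes the proof.
\end{proof}

\subsection{The echo term}
Let
\[
U_k(t)=-\int_{t_0}^tB\{\Pres\dot\psi,\varrho\}_k\,dt'.
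\]

\begin{lemma}\label{L:echo}
We have $\kappa^{-2}\sum_k\tn{U_k}_{-2,k}^2\lesssim\eps_1\sr^2+Y^2$.
\end{lemma}

\begin{proof}
With $j=k-l$, we have $B\{\Pres\dot\psi,\varrho\}_k=\sum_lF_{kl}$, where
\[
F_{kl}=B\big(il\,\dot\psi_l\,\pa_y\varrho_j-ij\,\varrho_j\,\pa_y\dot\psi_l\big).
\]

We first bound the coefficients $\varrho_j$. For any $G$,
\[
\pa_yG_j=(\Gamma G+G\pa_1\Gamma\xi)_j-ij(G\Gamma\xi)_j.
\]
By iteration, $\pa_y^n\varrho_j=\sum_{i\le n}j^i(G^{n,i})_j$, for some functions $G^{n,i}$ with $|G^{n,i}|_0\lesssim\eps_1$. Now use Lemma \ref{L:four} with $W=m$, and the inequality
\[
\|m\hat g\|_{L^1}\lesssim\jb j^{1/2}\|mg\|+\jb j^{-1/2}\|m\pa_yg\|.
\]
They give numbers $\mathsf c_j(t)$, for $|j|\le K$, such that
\[
\|m\widehat{\pa_y^n\varrho_j}\|_{L^1}\le\jb j^{n+1/2}\mathsf c_j\quad(n\le3),\qquad\sum_j\mathsf c_j^2\lesssim\eps_1^2 .
\]

We estimate $F_{kl}$ by the norm equivalence in \eqref{Pk}, Leibniz's rule for $\mathfrak D_l$, and \eqref{Ep}. A derivative $\kappa^{-1}\pa_y$ that falls on $\varrho_j$ costs $\jb j/\kappa\lesssim1$. The derivative on $\dot\psi_l$ costs $N$, by \eqref{bern} and because $\kappa^{-1}[\mathfrak D_l,\pa_y]=i(l/\kappa)\pa_yh$ has size $\lesssim N^{1/2}$. With \eqref{ellres} we obtain
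\[
\kappa^{-1}\|F_{kl}\|_{2,l}\lesssim\mathsf w_j\,\mathsf c_j\|B\dot\omega_l\|+\cO,\qquad\mathsf w_0=1,\qquad\mathsf w_j=A|j|^{3/2}\ \ (j\ne0).
\]
By Lemma \ref{L:two} and the Cauchy--Schwarz inequality in $l$,
\[
\kappa^{-2}\sum_k\tn{U_k}_{-2,k}^2\lesssim\Big(\sum_{|j|\le K}\mathsf w_j^2\mathsf b_j^2\Big)\sum_{k,l}\tn{\mathsf c_{k-l}B\dot\omega_l}^2+Y^2\lesssim\eps_1^2\Big(\sum_{|j|\le K}\mathsf w_j^2\mathsf b_j^2\Big)\sr^2+Y^2 .
\]

The term $j=0$ contributes $O(1)$ to the last sum. The terms $\jb{dj}^{-1}$ contribute at most $CA^2d^{-2}K^2\lesssim1$. For the rest, we use $\eps_1^2A^2=\eps_1\gamma^2$ and $\eps_1A\le\gamma$. By \eqref{beta}, $\beta d\ge\min(\gamma^{1/2},\gamma^{1/4})$. So it suffices to observe that
\[
\gamma^2\sum_{j\ge1}j^3(1+\gamma j)^4e^{-2c_1j\min(\gamma^{1/2},\gamma^{1/4})}\lesssim1\qquad\text{for all }\gamma>0 .
\]
For $\gamma\le1$ the sum is $O(\gamma^{-2})$. For $\gamma\ge1$ it decays faster than any power of $\gamma$.
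\end{proof}

\subsection{Closing the estimate}
By \eqref{lin}, the resonant modes satisfy
\[
\pa_t\dot\varrho_k=ikR\dot\psi_k-\{\Pres\dot\psi,\varrho\}_k+F_k,\qquad\pa_t\dot\omega_k-\nu\Delta_k\dot\omega_k+ik\dot\varrho_k=G_k,
\]
where
\[
F=S_1-\{\phi,\dot\varrho\}-\{(1-\Pres)\dot\psi,\varrho\},\qquad G=S_2-\{\phi,\dot\omega\}-\{\dot\psi,f\}-\pa_1\dot\psi\,\pa_y\omega_0 .
\]
On the resonant modes, $\Lambda$ has size $\kappa$. Moreover $\Lambda^{-1}\{\phi,\Lambda\,\cdot\}=\{\phi,\cdot\}+\mathcal C$, and $|f|_0\lesssim\eps_1t_0^{-2}$. So Lemma \ref{L:tr} and \eqref{ell} give
\[
\kappa^{-1}\tn{B\Pres F}\lesssim\eps_1Nt_0^{-4}\se+\eps_1t_0^{-1}\sn+Y,\qquad\kappa^{-2}\tn{B\Pres G}\lesssim\eps_1(\sr+\sn)+Y .
\]
Since $\beta t_0\ge N^{1/4}$ and $t_0\gtrsim N^{1/3}$, we have
\[
\beta^{-1/2}\cdot Nt_0^{-4}\cdot\beta^{-1}t_0\kappa^{-1/2}=(\beta t_0)^{-3/2}N^{1/2}t_0^{-1}\lesssim N^{-3/8+1/6}\le1 .
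\]
Therefore, by \eqref{slave},
\begin{equation}\label{FG}
\kappa^{-1}\beta^{-1/2}\tn{B\Pres F}+\kappa^{-2}\tn{B\Pres G}\lesssim\eps_1\sr+Y .
\end{equation}

We apply Lemma \ref{L:one} to $\rho=B\dot\varrho_k-U_k$, $\varpi=B\dot\omega_k$ and $\Psi=B\dot\psi_k$. The three sources are
\[
BF_k,\qquad BG_k-ikU_k+\nu\mathcal P_k\varpi,\qquad B(S_3)_k-\mathcal P_k\Psi .
\]
Sum the squares over $k$. By \eqref{Pk}, \eqref{ellres}, \eqref{FG} and Lemmas \ref{L:four} and \ref{L:echo}, we get $\sr\lesssim\eps_1^{1/2}\sr+Y$. Hence $\sr\le Y$.

Now \eqref{slave} bounds $\se$ and $\sn$ by $Y$. The two energy estimates that preceded \eqref{slave} then bound $\tn{B\vartheta}_\infty$ and $\tn{B(1-\Pres)\Omega}_\infty$ by $Y$. Finally, $\Re\jb{(\Delta_k+\mathcal P_k)g,g}\le0$ by \eqref{Pk} with $n=1$. So the $L^2$ estimate for the equation of $B\dot\omega_k$ gives $\tn{B\Pres\Omega}_\infty\le Y$.

We have proved that on every later interval, whether or not the resonant set is empty,
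\begin{equation}\label{step}
\sup_I\sE+\Big(\int_I\|\dot\omega\|_B^2dt\Big)^{1/2}\le N^Ce^{\beta t_0}\big(\sE(t_0)+\eps_1\big).
\end{equation}

\section{The total growth and the proof of Proposition \ref{P:high}}\label{s:end}

Let $\kappa_*=\eps_1^{1/6}N^{1/3}$, so that $\gamma=(\kappa_*/\kappa)^3$. Then
\[
\beta t_0=N^{1/4}+\kappa_*\min\big((\kappa_*/\kappa)^{1/2},(\kappa/\kappa_*)^{1/4}\big).
\]
The values of $\kappa$ form a geometric progression. So the sum of $\beta t_0$ over all later intervals is $O(N^{1/4}\log N+\eps_1^{1/6}N^{1/3})$. Passing from one interval to the next changes $\sE$ by a bounded factor, by \eqref{Lam}.

Put $\varkappa=(\la_0-\la)/4$. We choose $\theta$ small, then $\eps_1$ small and $N$ large. By \eqref{init}, \eqref{step} and \eqref{ell}, on $[0,t^*]$ we have
\begin{equation}\label{tot}
\sup_t\big(\sE+\|\dot\psi\|_{B,1}\big)+\Big(\int\big(\|\dot\omega\|_B^2+\|\dot\psi\|_{B,2}^2\big)dt\Big)^{1/2}\le\eps_1e^{\varkappa N^{1/3}} .
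\end{equation}

It remains to return to the original unknowns. Say that a quantity is \emph{controlled} if it is at most $\eps_1N^Ce^{(\varkappa+C\eps_1)N^{1/3}}$. By \eqref{en} and Gronwall's lemma, a solution of a transport equation $D_tG=F$ grows at most by the factor $e^{C\eps_1N^{1/3}}$ in $\|\cdot\|_B$, apart from its source and unweighted terms.

\emph{The coordinates.} Differentiating \eqref{chi} in $a$ gives
\begin{align*}
(D_t+\Gamma v)\chi&=-\Gamma\dot\psi,\\
(D_t+\Gamma v)\pa_a\chi&=-\Gamma(\pa_a\dot\psi+\chi\pa_av),\\
(D_t+\Gamma v)\pa_a^2\chi&=-\Gamma(\pa_a^2\dot\psi+2\pa_av\,\pa_a\chi+\chi\pa_a^2v).
\end{align*}
On the left, $\Gamma v$ acts by multiplication. This system is triangular, each $\Gamma$ on the right costs a factor $N$, and $\int|v|_2\,dt\lesssim\eps_1$. So $\sup_t\|\chi\|_{B,2}$ is controlled.

\emph{The zero mode.} Apply $\delta$ to $2\pi\omega_0=\int J\omega\,da$ and integrate by parts. This gives
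\[
\delta\omega_0=P_0\dot\omega+\frac1{2\pi}\int\mathcal R(J,\omega)\,da,\qquad P_0\dot\omega=\kappa P_0\Omega .
\]
So $\sup_t\|\delta\omega_0\|_B$ is controlled. The same then holds for $\delta\Phi=-\int_0^t\pa_y^{-1}\delta\omega_0\,ds$, and hence for $\sup_t\|\delta\xi\|_{B,2}$.

\emph{The velocity and the vorticity.} We have
\[
\delta v=\pa_1\dot\psi+r_1(\phi)+\chi\pa_1v,\qquad\delta f=\dot\omega+\chi\pa_1f-\delta\omega_0 .
\]
So $\sup_t\|\delta v\|_B$ is controlled, and so are the $L^2_t$ norms of $\|\delta v\|_{B,1}$ and $\|\delta f\|_B$.

\emph{The density.} We have
\[
D_t\delta\varrho=(R-\Gamma\varrho)\delta v-\mathcal R(v,\Gamma\varrho),
\]
and $\delta\varrho(0)=\dot\varrho(0)$ satisfies \eqref{data}. So $\sup_t\|\delta\varrho\|_B$ is controlled.

On $[N,N+1]$, the symbol of $B\delta$ is $\gtrsim M^2=e^{\la_0N^{1/3}}$. The unknowns are real, so the frequencies in $[-N-1,-N]$ obey the same bounds. Therefore, for $t\le t^*$,
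\[
\E_{[N,N+1]}(t)\le\eps_1N^Ce^{(\la-\la_0+\varkappa+C\eps_1)N^{1/3}}\le\eps_1N^Ce^{-2\varkappa N^{1/3}} .
\]
This is at most $\eps_1N^{-2}$ for large $N$, which proves Proposition \ref{P:high}.\qed

\end{document}
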